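# A short proof of the circular law for random sign matrices with a given row sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Vu proved the almost sure circular law for random $\pm1$ matrices with independent rows of prescribed sum. Most of their proof is a least singular value estimate based on inverse Littlewood–Offord theory. We give a short proof that quotes only classical concentration of measure and the circular law for complex Gaussian matrices. The new step shows that $X-z$ can be nearly singular only for a small set of shifts $z$, because approximate eigenvectors for separated shifts are linearly independent.

## 1. Introduction

For an $n\times n$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, put $\mu_A=\frac1n\sum_j\delta_{\lambda_j}$. Let $\mu_{\rm cir}$ be the uniform probability measure on the unit disk.

**Theorem 1.** *Let $s=s_n$ be integers with $s\equiv n \pmod 2$ and $|s|\le n-n^{3/4}$, and put $\sigma^2=1-(s/n)^2$. Let $M_n$ be an $n\times n$ matrix whose rows are independent and uniformly distributed on the vectors in $\{-1,1\}^n$ with sum $s$. Then, almost surely, $\mu_{M_n/(\sigma\sqrt n)}$ converges weakly to $\mu_{\rm cir}$.*

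Here $n$ may run through any infinite set of integers, and matrices of different sizes may be coupled arbitrarily. The distribution function of $\mu_{\rm cir}$ is continuous, so the distribution functions also converge, uniformly. The case $|s|\le(1-\varepsilon)n$, with $\varepsilon>0$ fixed, is the main theorem of Nguyen and Vu [10, Theorem 1.4].

### Previous work

Nguyen and Vu compare $M_n$ with a matrix of independent signs, for which they quote the circular law [14] and the least singular value bound of Tao and Vu. Their main task, in Sections 3–6 of [10], is a polynomial lower bound on the least singular value of the shifted constrained matrix. They start from the optimal inverse Littlewood–Offord theorem [9], derive a version for vectors of fixed sum, and then count structured approximate null vectors. I know of no other proof of their theorem at full strength.

For $0/1$ matrices with a fixed row sum, Tran [15] later obtained a sharp least singular value estimate in the unshifted, balanced case. Li, Litvak and Yu [8] treat shifted matrices with $d$ ones per row, where $C\log n\le d\le n/2$. They deduce the circular law in probability for $\log^{2+\varepsilon}n\le d=o(n)$.

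There are also alternative approaches to neighbouring models.

- Adamczak, Chafaï and Wolff [1] treat exchangeable entries. Their failure probability is of order $n^{-1/2}$, so they obtain convergence in probability.
- Sah, Sahasrabudhe and Sawhney [11] prove convergence in probability for sparse i.i.d. matrices without nets.
- Jain [6] simplifies the almost sure i.i.d. theorem by means of a counting form of inverse Littlewood–Offord theory.
- Han and Song [5] use moments of the determinant, under a regularity assumption that excludes discrete entries.

### What is new

We show that a single property of the rows implies the almost sure circular law.

An event holds *with overwhelming probability* (w.o.p.) if, for every fixed $C$, it fails with probability $O_C(n^{-C})$. This bound is always uniform in the indices, subspaces and points that define the event. An intersection of polynomially many such events also holds w.o.p. By Borel–Cantelli, an event that holds w.o.p. holds almost surely for all large $n$.

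**Theorem 2.** *Let $X=X_n$ be a random complex $n\times n$ matrix with independent rows. Suppose that for every row $x$ and every deterministic nonempty complex affine subspace $W\subseteq\mathbb C^n$,*

$$
\Big|\operatorname{dist}(x,W)-\sqrt{\operatorname{codim}W+\operatorname{dist}(0,W)^2}\,\Big|\le n^{1/6}\qquad\text{w.o.p.}\tag{D}
$$

*Then, almost surely, $\mu_{X/\sqrt n}$ converges weakly to $\mu_{\rm cir}$.*

Property (D) does not prevent a row from lying in a given hyperplane. Controlling the distance to a hyperplane is the purpose of Littlewood–Offord theory in [10]. We avoid hyperplanes by considering $k$ shifts at once. Suppose that the same row of $X-z$ is very close to the span of the others at $k$ separated values of $z$. We show that the corresponding row of $X$ is then close to an affine subspace of codimension $k$ determined by the other rows. For large $k$, (D) rules this out.

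This argument, given in Section 3, replaces Sections 3–6 of [10] and the inverse theorem behind them. To my knowledge it is new, as is Theorem 2. It does not recover the auxiliary bound [10, Theorem 3.1], which is polynomial and holds at every shift. It gives a weaker bound at almost every shift, which is all the circular law needs.

The other steps use known ideas, and we prove them in full. The distance estimate in Section 2 goes back to Tao and Vu [13]. Its transfer to fixed-sum rows by conditioning, and the row-by-row comparison of volumes in Section 4, come from [10]. The last step is Girko's method [4], in the form of the replacement principle of [14].

### The two quoted results

**(F1) Concentration** (Talagrand [12] and Gaussian concentration; see [7]). Let $\xi$ have independent real coordinates, each taking values in an interval of length $K$. If $f$ is convex and $1$-Lipschitz for the Euclidean norm, and $m$ is a median of $f(\xi)$, then

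$$
\mathbb P(|f(\xi)-m|\ge t)\le4e^{-t^2/(4K^2)}\qquad(t>0).
$$

The same bound holds with $K=1$ if the coordinates are independent standard complex Gaussians.

**(F2) The Gaussian circular law** (Ginibre [3], Mehta, Silverstein; see [2, Section 3]). If $G=G_n$ has independent standard complex Gaussian entries, then almost surely $\mu_{G/\sqrt n}\to\mu_{\rm cir}$ weakly.

The proof of (F2) is a computation with the explicit eigenvalue density and involves no singular value estimate.

**Conventions.** We assume that $n$ is large and write $A-z$ for $A-zI$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_{\rm HS}$ the Hilbert–Schmidt norm, and $e_i$ the $i$th standard column vector. By conditioning, (D) also applies to a random $W$ that is independent of the row.

## 2. Theorem 2 implies Theorem 1

Let $J$ be the all-ones matrix.

**Lemma 3.** *The matrix $X=\sigma^{-1}(M_n-\frac snJ)$ and the Gaussian matrix $G$ both satisfy (D).*

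*Proof.* Let $\xi$ be as in (F1), with $\mathbb E\xi_j=0$ and $\mathbb E|\xi_j|^2=1$. The function $f=\operatorname{dist}(\cdot,W)$ is convex and $1$-Lipschitz. Let $w$ be the point of $W$ nearest to $0$, and let $P$ be the orthogonal projection onto $(W-w)^\perp$. Then $f(\xi)=\|P\xi-w\|$, so

$$
\rho^2:=\mathbb Ef(\xi)^2=\operatorname{tr}P+\|w\|^2=\operatorname{codim}W+\operatorname{dist}(0,W)^2 .
$$

Integrating (F1) gives $\mathbb E(f(\xi)-m)^2\le16K^2$. By the triangle inequality in $L^2$, $|\rho-m|\le4K$. If $K\le2n^{1/8}$, then (F1) with $t=n^{1/6}/2$ gives

$$
\mathbb P\big(|f(\xi)-\rho|>n^{1/6}\big)\le4\exp(-n^{1/12}/64).\tag{1}
$$

This proves (D) for $G$.

Now take $\xi_j=(\zeta_j-s/n)/\sigma$, where the $\zeta_j$ are independent signs with mean $s/n$. Since $\sigma^2\ge1-|s|/n\ge n^{-1/4}$, we may take $K=2/\sigma\le2n^{1/8}$. A row of $X$ is distributed as $\xi$ conditioned on $\sum_j\zeta_j=s$.

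The number of positive $\zeta_j$ is binomial with integer mean $(n+s)/2$, which is therefore its most likely value. So the conditioning event has probability at least $1/(n+1)$, and conditioning multiplies the bound (1) by at most $n+1$. ∎

Both $M_n/\sigma$ and $X$ preserve the line spanned by the all-ones vector, and their difference maps $\mathbb C^n$ into that line. They induce the same map on the quotient by this line, so they share $n-1$ eigenvalues, counted with multiplicity. Hence Theorem 1 follows from Theorem 2 and Lemma 3.

## 3. Few shifts are nearly singular

We begin with a quantitative form of the textbook proof that eigenvectors with distinct eigenvalues are linearly independent.

**Lemma 4.** *Let $A$ be a square matrix, and let $z_1,\dots,z_k\in\mathbb C$ have mutual distances at least $h$, where $0<h\le1$. Suppose that $\|A-z_j\|\le1$ for all $j$, and that $v_1,\dots,v_k$ are unit vectors with $\|(A-z_j)v_j\|\le\eta$. Then for all $c\in\mathbb C^k$,*

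$$
\Big\|\sum_jc_jv_j\Big\|\ge(h^{k-1}-2k\eta)\max_j|c_j| .
$$

*Proof.* By relabelling and scaling, assume that $c_1=1=\max_j|c_j|$. Put $T_1=I$ and $T_j=(A-z_2)\cdots(A-z_j)$ for $j\ge2$. The factors commute and have norm at most $1$, so $\|T_kv_j\|\le\eta$ for $j\ge2$.

The identity $(A-z_j)v_1=(z_1-z_j)v_1+(A-z_1)v_1$ gives

$$
\|T_jv_1\|\ge h\|T_{j-1}v_1\|-\eta .
$$

By induction, $\|T_kv_1\|\ge h^{k-1}-k\eta$. Therefore $\|\sum_jc_jv_j\|\ge\|T_k\sum_jc_jv_j\|\ge h^{k-1}-2k\eta$. ∎

From now on, $X$ is any matrix as in Theorem 2, with rows $x_1,\dots,x_n$. Set

$$
k=\lceil n^{2/5}\rceil,\qquad\eta=n^{-7k},\qquad Q=\{z\in\mathbb C:\ |\operatorname{Re}z|\le n,\ |\operatorname{Im}z|\le n\}.
$$

By (D) with $W=\{0\}$, w.o.p. every row has norm at most $2\sqrt n$. So w.o.p.

$$
\|X\|_{\rm HS}\le2n,\qquad\text{and hence}\qquad\|X-z\|\le n^2\ \text{ for all }z\in Q.\tag{2}
$$

**Proposition 5.** *Let $\mathcal B_n$ be the set of $z\in Q$ for which some row of $X-z$ is at distance less than $\eta$ from the span of the other rows. Then $\mathbb E\operatorname{area}(\mathcal B_n)=O(1/n)$.*

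*Proof.* Fix a row index $i$, and let $u(z)$ be the column vector of cofactors of the $i$th row of $X-z$. Its entries are polynomials in $z$ of degree at most $n-1$ that do not involve $x_i$, and

$$
(X-z)u(z)=\det(X-z)\,e_i .\tag{3}
$$

If $z$ is not an eigenvalue, the other rows of $X-z$ span the hyperplane of row vectors $y$ with $yu(z)=0$. The distance from row $i$ to this hyperplane is $|\det(X-z)|/\|u(z)\|$. So, up to finitely many points, $\mathcal B_n$ is the union over $i$ of the sets

$$
S_i=\{z\in Q:\ |\det(X-z)|<\eta\|u(z)\|\}.
$$

*Step 1: if $z_1,\dots,z_k\in Q$ are fixed points with mutual distances at least $n^{-5}$, then w.o.p. they do not all lie in $S_i$.*

Consider the set of row vectors

$$
W=\{y\in\mathbb C^n:\ (y-z_je_i^{\mathsf T})\,u(z_j)=0\ \text{ for }j=1,\dots,k\}.
$$

These are the values of row $i$ that would make every $z_j$ an eigenvalue. The set $W$ depends only on the other rows.

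Suppose that (2) holds and that every $z_j$ lies in $S_i$. Then $u(z_j)\ne0$, and by (3) the unit vectors $v_j=u(z_j)/\|u(z_j)\|$ satisfy $\|(X-z_j)v_j\|<\eta$. Let $V$ be the $n\times k$ matrix with columns $v_j$. Apply Lemma 4 to $X/n^2$ and the points $z_j/n^2$, with $h=n^{-7}$. Since $h^{k-1}=n^7\eta$, we get

$$
\|Vc\|\ge(n^7-2k)\,\eta\max_j|c_j|\ge\sqrt k\,\eta\,\|c\|\qquad(c\in\mathbb C^k).
$$

Thus all $k$ singular values of $V$ are at least $\sqrt k\,\eta$.

We have $W=\{y:yV=b\}$, where $b_j=z_je_i^{\mathsf T}v_j$. Since $V$ has rank $k$, the set $W$ is a nonempty affine subspace of codimension $k$. The $j$th coordinate of $x_iV-b$ is $e_i^{\mathsf T}(X-z_j)v_j$, which has modulus less than $\eta$. Hence

$$
\operatorname{dist}(x_i,W)\le\frac{\|x_iV-b\|}{\sqrt k\,\eta}\le1 .
$$

Now condition only on the rows other than $x_i$, which fixes $W$. Whenever $W$ is nonempty of codimension $k$, (D) gives $\operatorname{dist}(x_i,W)\ge\sqrt k-n^{1/6}>1$ w.o.p. Since (2) also holds w.o.p., Step 1 follows.

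*Step 2: from points to area.*

Fix a horizontal segment $\ell$ joining the two vertical sides of $Q$. Mark $2n^6+1$ points on it with spacing $n^{-5}$. By Step 1 and a union bound, w.o.p. no $k$ consecutive marked points all lie in $S_i$. In that case every interval contained in $S_i\cap\ell$ has length at most $kn^{-5}$.

On $\ell$, the function $|\det(X-z)|^2-\eta^2\|u(z)\|^2$ is a monic real polynomial of degree $2n$ in $\operatorname{Re}z$. The set $S_i\cap\ell$, on which it is negative, is therefore a union of at most $2n+1$ intervals. So w.o.p.

$$
\operatorname{length}(S_i\cap\ell)\le(2n+1)kn^{-5}\le n^{-3}.
$$

This length never exceeds $2n$, so its expectation is $O(n^{-3})$, uniformly in $\ell$ and $i$. Integrating over the height of $\ell$ and summing over $i$ gives $\mathbb E\operatorname{area}(\mathcal B_n)\le n\cdot2n\cdot O(n^{-3})=O(1/n)$. ∎

**Corollary 6.** *For almost every $z\in\mathbb C$, almost surely, the following holds for all large $n$: every row of $X-\sqrt n\,z$ is at distance at least $\eta$ from the span of the other rows.*

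*Proof.* By Fubini's theorem and Proposition 5,

$$
\int_{\mathbb C}\sum_n\mathbb P(\sqrt n\,z\in\mathcal B_n)\,d^2z=\sum_n\frac1n\,\mathbb E\operatorname{area}(\mathcal B_n)<\infty .
$$

So the sum under the integral is finite for almost every $z$. Apply Borel–Cantelli, and note that $\sqrt n\,z\in Q$ for all large $n$. ∎

## 4. Proof of Theorem 2

Take the Gaussian matrix $G$ independent of $X$, with rows $g_1,\dots,g_n$. By Lemma 3, the results of Section 3 apply to $G$ as well. Fix $z$ for which the conclusion of Corollary 6 holds for both matrices. Almost every $z$ has this property.

For an $n\times n$ matrix $Y$, let $\operatorname{vol}(Y)$ be the volume spanned by the first $n-k$ rows of $Y-\sqrt n\,z$, that is, the square root of their Gram determinant.

**Removing the last $k$ rows.** By the base-times-height formula, $|\det(X-\sqrt n\,z)|$ is $\operatorname{vol}(X)$ times a product of $k$ distances, each from a row to the span of the preceding rows. By Corollary 6 and (2), almost surely these distances lie in $[\eta,n^2]$ for all large $n$. The same corollary shows that the determinant is nonzero. So almost surely

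$$
\log|\det(X-\sqrt n\,z)|-\log\operatorname{vol}(X)=O(k^2\log n)=o(n),\tag{4}
$$

and likewise for $G$.

**Replacing the other rows.** For $0\le i\le n-k$, let $Y_i$ have rows $x_1,\dots,x_i,g_{i+1},\dots,g_n$. Then $Y_0=G$ and $\operatorname{vol}(Y_{n-k})=\operatorname{vol}(X)$.

For $i\ge1$, the matrices $Y_i$ and $Y_{i-1}$ differ only in row $i$. Consider the first $n-k$ rows of $Y_i-\sqrt n\,z$ with row $i$ omitted. Let $H$ be their span and $a$ their volume, and put $W=H+\sqrt n\,z\,e_i^{\mathsf T}$. Then

$$
\operatorname{vol}(Y_i)=a\operatorname{dist}(x_i,W),\qquad\operatorname{vol}(Y_{i-1})=a\operatorname{dist}(g_i,W).
$$

The affine subspace $W$ is independent of $(x_i,g_i)$ and has codimension greater than $k$. By (D), w.o.p. both distances are within $n^{1/6}$ of the same number, and that number is at least $\sqrt k\ge n^{1/5}$. Their ratio is therefore $1+O(n^{-1/30})$. Multiplying over $i$, we find that w.o.p.

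$$
\operatorname{vol}(X)=\exp\big(O(n^{29/30})\big)\operatorname{vol}(G).\tag{5}
$$

By (4), (5) and Borel–Cantelli, for almost every $z$ we have almost surely

$$
F_n(z):=\frac1n\log\big|\det(X/\sqrt n-z)\big|-\frac1n\log\big|\det(G/\sqrt n-z)\big|\longrightarrow0 .
$$

**From determinants to eigenvalues.** By Fubini's theorem, almost surely $F_n\to0$ almost everywhere. Fix an outcome for which this holds, the convergence in (F2) holds, and (2) holds for both $X$ and $G$ for all large $n$.

For any disk $\Omega$ and all $\lambda\in\mathbb C$, we have $\int_\Omega\log^2|\lambda-z|\,d^2z\le C_\Omega(1+|\lambda|^2)$. By Schur triangularization and (2), the eigenvalues $\lambda_j$ of $X/\sqrt n$ satisfy $\frac1n\sum_j|\lambda_j|^2\le n^{-2}\|X\|_{\rm HS}^2\le4$. Cauchy–Schwarz then gives

$$
\int_\Omega\Big(\frac1n\sum_j\log|\lambda_j-z|\Big)^2d^2z\le5C_\Omega ,
$$

and the same bound holds for $G$. Thus $(F_n)$ is bounded in $L^2(\Omega)$, hence uniformly integrable, and so $F_n\to0$ in $L^1(\Omega)$.

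Since $\Delta_z\log|z-\lambda|=2\pi\delta_\lambda$ in the sense of distributions, every smooth compactly supported $\varphi$ satisfies

$$
\int\varphi\,d\mu_{X/\sqrt n}-\int\varphi\,d\mu_{G/\sqrt n}=\frac1{2\pi}\int_{\mathbb C}F_n\,\Delta\varphi\,d^2z\longrightarrow0 .
$$

By (F2), $\mu_{X/\sqrt n}\to\mu_{\rm cir}$ vaguely. The limit is a probability measure, so the convergence is weak. This proves Theorem 2, and with it Theorem 1. ∎
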